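\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{graphthm}}
\newtheorem*{thmB}{Theorem \ref{rootthm}}
\newtheorem*{thmC}{Theorem \ref{highcodim}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Edr}{Edr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Der}{Der}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{On rigidity of toric varieties arising from arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
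\keywords{edge ring, edge cone, root system, rational normal scroll, rigidity}
\subjclass[2020]{14B07, 14M25, 52B20, 05C22}

\begin{abstract}
We characterize the finite graphs whose edge cone defines a rigid normal toric variety. The minimal obstructions are cones over rational normal scrolls of type $(1,1)$ or $(2,\dots,2,1,\dots,1)$, and we detect them by contracting the graph. This classifies the rigid Cohen--Macaulay edge rings. For non-bipartite graphs the first obstruction can appear in arbitrarily high codimension.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to decide which toric varieties defined by graphs are rigid. Earlier criteria concern bipartite graphs. We give one that is necessary and sufficient for all graphs.

\subsection{Graphs and their toric varieties}
Let $G$ be a finite graph on the vertex set $V$. Loops are allowed and count as odd cycles. The \emph{edge ring} of $G$ is
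\[\Edr(G)=\CC[\,t_it_j \mid ij\in E(G)\,].\]
The vectors $e^i+e^j\in\ZZ^V$ with $ij\in E(G)$ generate a lattice $M$ and a cone $\sigma_G^\vee$, whose dual $\sigma_G$ is the \emph{edge cone}. We put
\[\TV(G)=\Spec\CC[\sigma_G^\vee\cap M].\]
This is the normalization of $\Spec\Edr(G)$. For a connected simple graph the two coincide if and only if any two disjoint odd cycles are joined by an edge \cite{OH,SVV}. This is the \emph{odd cycle condition}. An affine variety $X$ is \emph{rigid} if its module $T^1_X$ of first order deformations vanishes. A product is rigid exactly when its factors are, so it is enough to treat connected graphs.

\subsection{Known rigidity results}
Isolated quotient singularities of dimension at least three are rigid by a theorem of Schlessinger \cite{Sch}. Altmann \cite{Alt95} proved that a $\QQ$-Gorenstein affine toric variety is rigid if it is smooth in codimension 2 and simplicial in codimension 3. He also described $T^1$ of any normal affine toric variety by Minkowski summands \cite{Alt00}.

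Bigdeli, Herzog and Lu \cite{BHL} studied complete bipartite graphs with one edge removed and asked for a classification of the bipartite graphs with rigid edge ring. The work closest to ours is that of Portakal \cite{Por}. She showed for bipartite $G$ that $\TV(G)$ is smooth in codimension 2, and that a non-simplicial three-dimensional face of $\sigma_G$ prevents rigidity. She also settled the case of a complete bipartite graph from which the edges of a complete bipartite subgraph are removed. In \cite{Por2} she proved the converse of her criterion for toric matrix Schubert varieties.

\subsection{A criterion for all graphs}
We show that Portakal's obstruction is valid for every graph, and that there is exactly one further kind of obstruction. We call it a \emph{conic contraction}. It is a partition of the vertices with one of two explicit adjacency patterns (Definitions \ref{contraction} and \ref{conic}).

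\begin{thmA}
Let $G$ be a connected graph. Then $\TV(G)$ is rigid if and only if every three-dimensional face of $\sigma_G$ is simplicial and $G$ has no conic contraction.
\end{thmA}

The proof takes place in the larger class of toric varieties $\TV(E)$ defined by subsets $E$ of the classical root systems. Write $S(d_1,\dots,d_r)$ for the affine cone over the rational normal scroll of type $(d_1,\dots,d_r)$.

\begin{thmB}
The variety $\TV(E)$ is rigid if and only if no torus orbit has transversal slice $S(1,1)$ or $S(2,d_2,\dots,d_r)$ with $r\geq1$ and $d_k\in\{1,2\}$. The closures of the orbits with these slices are the irreducible components of the support of $T^1$.
\end{thmB}

Every scroll in this list occurs in the normal edge ring of a simple graph (Example \ref{allscrolls}). In contrast to the results of Altmann and Portakal, no bounded codimension suffices to test rigidity.

\begin{thmC}
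For every $m\geq3$ there is a connected simple graph on $4m$ vertices whose edge ring is normal, regular in codimension $m-3$, and not rigid.
\end{thmC}

Finally, we prove that a rigid edge ring satisfies Serre's condition $(R_1)$. Hence Theorem \ref{graphthm} classifies the rigid edge rings that satisfy $(S_2)$, in particular the Cohen--Macaulay ones (Corollary \ref{cm}). When $(S_2)$ fails, our criterion applies to $\TV(G)$ but does not decide the rigidity of $\Edr(G)$ itself. Such rings can be rigid (Example \ref{pinched}), and we do not classify them.

\setcounter{tocdepth}{1}
\tableofcontents

\section{The faces of an edge cone and their slices}

\subsection{Root configurations}
A \emph{root} is a nonzero vector in $\ZZ^V$ of the form $\pm e^i$, $\pm2e^i$ or $\pm e^i\pm e^j$. A \emph{root configuration} is a set $E$ of roots. We consider configurations up to permuting the coordinates, changing their signs, and discarding those that vanish on all of $E$.

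Let $M=\ZZ E$, let $N$ be the dual lattice, and write $a(x)$ for the pairing of $a\in N_\RR$ with $x\in M_\RR$. Let $\sigma^\vee\subseteq M_\RR$ be the cone generated by $E$, let $\sigma$ be its dual, and put $\TV(E)=\Spec\CC[\sigma^\vee\cap M]$. We call $E$ \emph{pointed} if $\sigma^\vee$ contains no line. Extremal rays of $\sigma$ are identified with their primitive generators in $N$.

For a face $\tau\preceq\sigma$, the \emph{slice} $X_\tau$ is the toric variety of $\tau$ in the lattice $N\cap\RR\tau$. The orbit belonging to $\tau$ has an invariant open neighbourhood isomorphic to the product of $X_\tau$ and a torus.

\begin{lem}\label{slice}
Every slice of $\TV(E)$ is the variety of a pointed root configuration.
\end{lem}

\begin{proof}
The set $F=E\cap\tau^\perp$ spans $\tau^\perp$. Dividing $\RR^V$ by a root deletes a coordinate or identifies two basis vectors up to sign. It therefore sends roots to roots or to zero. Repeating this gives a linear map $\lambda$ with kernel $\RR F$ and the same property. The lattice $M/(M\cap\tau^\perp)$ and the dual cone of $\tau$ are both generated by $\lambda(E)$. Thus $X_\tau=\TV(\lambda(E)\setminus\{0\})$.
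\end{proof}

\begin{lem}\label{height}
For every ray $a$ of $\sigma$ and every $x\in E$ we have $a(x)\in\{0,1,2\}$.
\end{lem}

\begin{proof}
Apply the previous proof to the ray $a$. The nonzero elements of $\lambda(E)$ are positively proportional roots. So there is only one of them, or there are two and one is twice the other. The lattice they generate is mapped isomorphically onto $\ZZ$ by $a$.
\end{proof}

\begin{lem}\label{midpoint}
Let $x,y$ be linearly independent roots with $x+y\in2\ZZ^V$. In suitable coordinates,
\[\mathrm{(B)}\quad x=e^1-e^0,\ y=e^1+e^0\qquad\text{or}\qquad\mathrm{(C)}\quad x=2e^0,\ y=2e^1.\]
\end{lem}

\begin{proof}
The two roots are odd in the same set of coordinates. This set cannot have just one element, since $x$ and $y$ are independent. If it has two elements we get (B), and if it is empty we get (C).
\end{proof}

\subsection{Description of the slices by contractions}
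For graphs, Lemma \ref{slice} is the contraction operation for signed graphs \cite{Zas}. The resulting description of the faces extends those in \cite{OH} and \cite[Section 2]{Por}.

\begin{defn}\label{contraction}
A \emph{contraction} of $G$ is a partition of $V$ into a possibly empty set $W$ and nonempty \emph{blocks} $V_k=V_k^+\sqcup V_k^-$ such that
\begin{enumerate}
\item the edges between $V_k^+$ and $V_k^-$ form a connected graph on $V_k$, which may be a single vertex;
\item no connected component of the induced subgraph $G[W]$ is bipartite.
\end{enumerate}
The \emph{label} $\lambda(i)$ of a vertex is $\pm e^k$ for $i\in V_k^\pm$ and $0$ for $i\in W$. The label of an edge $ij$ is $\lambda(i)+\lambda(j)$. We write $E_\lambda$ for the set of nonzero edge labels.
\end{defn}

\begin{lem}\label{faces}
The slices of $\TV(G)$ are the varieties $\TV(E_\lambda)$, where $\lambda$ runs through the contractions for which $E_\lambda$ is pointed. If $G$ is connected and not bipartite, the dimension of the slice is the number of blocks.
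\end{lem}

\begin{proof}
The edge vectors of a connected non-bipartite graph span the whole space. Those of a connected bipartite graph span the hyperplane on which the two sides have equal coordinate sums.

Given a face $\tau$, let $F$ be the set of edges in $\tau^\perp$. Take the bipartite components of $(V,F)$ as blocks and let $W$ be the rest. The linear extension of $\lambda$ has kernel $\RR F$, so $X_\tau=\TV(E_\lambda)$. Conversely, for any contraction the edges with label $0$ span $\ker\lambda$. If $E_\lambda$ is pointed, some linear form is positive on it. Its composition with $\lambda$ shows that these edges span a face of $\sigma_G^\vee$. The last assertion holds because then $M_\RR=\RR^V$.
\end{proof}

\subsection{Scrolls and conic patterns}\label{scrolls}
Let $d_1,\dots,d_r$ be positive integers and let $v,z_1,\dots,z_r$ be a lattice basis. The variety $S(d_1,\dots,d_r)$ is given by the dual cone generated by the vectors $z_k$ and $z_k+d_kv$. Thus $S(2)$ is the $A_1$ surface singularity and $S(1,1)$ is the three-dimensional ordinary double point. Let $b,a_1,\dots,a_r$ be the dual basis. For $r\geq2$ the cone $\sigma$ has the rays $a_1,\dots,a_r,b,c$ with the single relation
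\begin{equation}\label{relation}
b+c=d_1a_1+\dots+d_ra_r.
\end{equation}
No proper face contains both $b$ and $c$, so all proper faces are smooth.

\begin{defn}\label{conic}
Let $r\geq1$. A root configuration $E$ in the coordinates $e^0,\dots,e^r$ is a \emph{conic pattern} if it has one of the following forms.
\begin{enumerate}
\item[(B)] $E\subseteq\{e^k,\ e^k\pm e^0,\ e^k+e^l\mid1\leq k,l\leq r\}$. It contains $e^1-e^0$, $e^1+e^0$ and at least one $e^k$. For each $k\geq1$ it meets at least two of the sets $\{e^k-e^0\}$, $\{e^k,2e^k\}$, $\{e^k+e^0\}$.
\item[(C)] For some signs $\epsilon_2,\dots,\epsilon_r$, it contains $2e^0$, $2e^1$ and all $e^k+\epsilon_ke^0$, $e^k+\epsilon_ke^1$ with $k\geq2$. Any further element is $e^0+e^1$, or is $e^k+e^l$ with $k\geq2$, $\epsilon_k=-1$ and $0\leq l\leq r$. If $r=1$, it contains $e^0+e^1$.
\end{enumerate}
A contraction $\lambda$ of a graph is \emph{conic} if $E_\lambda$ is a conic pattern.
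\end{defn}

\begin{lem}\label{conicscroll}
A conic pattern $E$ is pointed, and $\TV(E)=S(2,d_2,\dots,d_r)$ with $d_k\in\{1,2\}$.
\end{lem}

\begin{proof}
In type (B), the set $E$ contains some $e^k$ and, for each $l\geq1$, one of $e^l\pm e^0$. Hence $M=\ZZ^{r+1}$. Let $\alpha_k<\beta_k$ be the least and the greatest $t\in\{-1,0,1\}$ for which $E$ contains a positive multiple of $e^k+te^0$. Take $v=e^0$, $z_k=e^k+\alpha_ke^0$ and $d_k=\beta_k-\alpha_k$. Since $\alpha_k\leq0\leq\beta_k$, the cone of this scroll contains $e^1,\dots,e^r$ and hence all of $E$.

In type (C), take $v=e^1-e^0$ and $z_1=2e^0$. For $k\geq2$ take $z_k=e^k+e^0$ if $\epsilon_k=1$, and $z_k=e^k-e^1$ otherwise. These vectors lie in $M$ and form a basis of the lattice of vectors with even coordinate sum, which is therefore $M$. The cone of $S(2,1,\dots,1)$ is generated by elements of $E$ and contains $e^l+e^0$ for every $l$. So it also contains $e^k+e^l=(e^k-e^0)+(e^l+e^0)$ whenever $\epsilon_k=-1$.
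\end{proof}

\section{The classification}

We first reduce rigidity to a question about cut vertices. We then determine the minimal non-rigid slices in dimension two, in dimension three, and in all higher dimensions.

\subsection{First order deformations}
The module $T^1$ commutes with localization and with taking the product with a torus. Its support is closed and torus invariant. Hence the orbit of a face $\tau$ lies in this support if and only if $X_\tau$ is not rigid. In particular all slices of a rigid toric variety are rigid, as in \cite[Section 3.2]{Por}.

Let $\sigma$ be full-dimensional and $R\in M$. The polyhedron $Q(R)=\{a\in\sigma\mid a(R)=1\}$ has the vertices $\bar a=a/a(R)$, where $a$ is a ray with $a(R)>0$. Such a vertex is a lattice point exactly when $a(R)=1$.

\begin{thm}[{Altmann \cite[(2.7)]{Alt00}}]\label{altmann}
Suppose that $X_\sigma$ is smooth in codimension 2. Then $T^1_{X_\sigma}(-R)$ is the space of complex functions $t$ on the compact edges of $Q(R)$ satisfying the following conditions, modulo the constant functions.
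\begin{enumerate}
\item For each compact two-dimensional face, with cyclically oriented edge vectors $d^i$, one has $\sum_it(d^i)\,d^i=0$.
\item Edges with a common non-lattice vertex have the same value.
\end{enumerate}
\end{thm}

Call two rays of $\sigma$ \emph{adjacent} if they span a two-dimensional face. For $w\in M_\RR$, let $\Gamma(w)$ be the graph induced on the rays $a$ with $a(w)>0$. It is the 1-skeleton of the complex $B(w)$ of compact faces of $Q(w)$. An unbounded face of $Q(w)$ is homeomorphic to a closed half-space and so deformation retracts onto its boundary. Retracting in order of decreasing dimension shows that $B(w)$ is contractible or empty. In particular,
\begin{equation}\label{connected}
\Gamma(w)\text{ is connected or empty for every }w\in M_\RR.
\end{equation}

For $R\in M$ and a ray $a$ with $a(R)=1$, let $\Gamma_a(R)$ be $\Gamma(R)$ with $a$ removed. We say that $(a,R)$ \emph{separates} two rays if they lie in different components of $\Gamma_a(R)$. Ilten \cite{Ilt} used these graphs to compute $T^1$ of smooth complete toric varieties. We need the following affine analogue.

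\begin{lem}\label{cut}
Suppose that $X_\sigma$ is smooth in codimension 2.
\begin{enumerate}
\item If $(a,R)$ separates $b$ and $c$, then $X_\tau$ is not rigid for any face $\tau$ containing $a,b,c$.
\item If all three-dimensional faces of $\sigma$ are simplicial and $X_\sigma$ is not rigid, then some pair $(a,R)$ separates two rays.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Passing to $\tau$ replaces $\Gamma_a(R)$ by a subgraph, so we may assume $\tau=\sigma$. Put $t=1$ on the compact edges with an endpoint in the component of $b$, and $t=0$ on the others. Then $t$ is constant around each vertex other than $\bar a$, and hence on each compact polygon. So it satisfies the conditions of Theorem \ref{altmann}. By \eqref{connected}, both $\bar b$ and $\bar c$ lie on compact edges. Thus $t$ is not constant.

(2) Take $R$ and a non-constant $t$ as in Theorem \ref{altmann}. By \eqref{connected}, two edges at some vertex $\bar a$ have different values, and then $a(R)=1$. All compact polygons of $Q(R)$ are triangles, so $t$ is constant on each of them. Therefore the link $L$ of $\bar a$ in $B=B(R)$ is disconnected. The Mayer--Vietoris sequence
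\[0=H_1(B)\longrightarrow\widetilde H_0(L)\longrightarrow\widetilde H_0(B\setminus\{\bar a\})\]
shows that $B\setminus\{\bar a\}$ is disconnected. Each of its points is joined by a segment in $B\setminus\{\bar a\}$ to a vertex. Hence $\Gamma_a(R)$ is disconnected.
\end{proof}

\begin{cor}\label{badscrolls}
The varieties $S(1,1)$ and $S(2,d_2,\dots,d_r)$ are not rigid.
\end{cor}

\begin{proof}
Both $S(1,1)$ and $S(2)$ are singular hypersurfaces. For $r\geq2$ and $d_1=2$, put $R=z_1+v$ in the notation of Section \ref{scrolls}. Then $\Gamma_{a_1}(R)$ consists of the non-adjacent rays $b$ and $c$.
\end{proof}

\subsection{Faces of dimension two}

\begin{lem}\label{dimtwo}
Let $E$ be a pointed root configuration of rank two with $\TV(E)$ singular. Then $E$ is a conic pattern and $\TV(E)=S(2)$.
\end{lem}

\begin{proof}
Let $a,b$ be the rays of $\sigma$, and let $x,y$ be the primitive generators of $\sigma^\vee$ with $b(x)=a(y)=0$. Then $a(x)=b(y)=|\det(a,b)|\geq2$. Positive integer multiples of $x$ and $y$ lie in $E$. By Lemma \ref{height} the determinant is $2$ and $x,y\in E$. Thus $\TV(E)=S(2)$ and $x+y\in2M$, so Lemma \ref{midpoint} applies.

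In case (B) we get $E\subseteq\{x,y,e^1,2e^1\}$, and $e^1\in M$ forces $e^1\in E$. In case (C), primitivity gives $E\subseteq\{x,y,e^0+e^1\}$, and $e^0+e^1\in M$ forces equality.
\end{proof}

\subsection{Faces of dimension three}

\begin{prop}\label{dimthree}
Let $E$ be a pointed root configuration of rank three. If $\sigma$ is not simplicial and its proper faces are smooth, then $\TV(E)$ is $S(1,1)$, $S(2,1)$ or $S(2,2)$.
\end{prop}

\begin{proof}
Let $a_1,\dots,a_n$ be the rays in cyclic order, with indices modulo $n\geq4$. Orient $N$ so that $[ijk]=\det(a_i,a_j,a_k)$ is positive for $i<j<k$. By smoothness, $x_i=\det(a_i,a_{i+1},\,\cdot\,)$ is the primitive generator of a ray of $\sigma^\vee$. Lemma \ref{height} shows that its values on the rays other than $a_i,a_{i+1}$ lie in $\{1,2\}$, and that $x_i\in E$ if the value $2$ occurs.

Suppose first that every three consecutive rays have determinant $2$. If $n\geq5$, the Pl\"ucker relation gives
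\[4\geq[134][235]=[123][345]+[234][135]>4.\]
So $n=4$ and $a_1+a_3=a_2+a_4$. The rays generate a sublattice $N'$ of index two. Each $x_i$ lies in $E$, is even on $N'$, and is odd on $N\setminus N'$ by primitivity. Thus the $x_i$ are congruent modulo $2M$. By Lemma \ref{midpoint}, the independent roots $x_1,x_2,x_3$ must have the form $\pm2e^j$ with three different $j$. But then $x_4=x_1-x_2+x_3$ is not a root, a contradiction.

We may therefore assume $[123]=1$. For $4\leq k\leq n$ write
\[a_k=p_ka_1-m_ka_2+q_ka_3.\]
Here $p_k=[23k]$ and $q_k=[12k]$ lie in $\{1,2\}$, while $m_k=[13k]\geq1$ and $m_4\leq2$.

Let $n=4$. If $m_4=1$, then $a_2+a_4=p_4a_1+q_4a_3$, and \eqref{relation} identifies $\TV(E)$ with $S(p_4,q_4)$. If $m_4=2$, the smoothness of the two faces at $a_4$ gives $p_4=q_4=1$. Then $a_1+a_3=2a_2+a_4$ and we obtain $S(2,1)$.

It remains to exclude $n\geq5$. The inequalities $[145]>0$ and $[345]>0$ read
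\[\frac{q_5}{q_4}<\frac{m_5}{m_4}<\frac{p_5}{p_4}.\]
The outer terms lie in $\{\frac12,1,2\}$ and the middle term lies in $\frac12\ZZ$. The outer terms cannot be $\frac12$ and $2$, because $[245]=q_4p_5-p_4q_5\leq2$. So the three terms are $1,\frac32,2$. This gives $[234]=p_4=1$ and $a_4=a_1-2a_2+q_4a_3$. The same argument in the reverse direction, starting from the basis $a_4,a_3,a_2$, gives $q_4=2$. By induction,
\[a_{i+3}=a_i-2a_{i+1}+2a_{i+2}\qquad\text{for all }i.\]
Consequently $x_i$ has the values $0,0,1,2,2,1,0$ on $a_i,\dots,a_{i+6}$. Hence $n=6$, all $x_i$ lie in $E$, and
\[x_1+x_4=x_2+x_5=x_3+x_6=2R,\]
where $R\in M$ has value $1$ on every ray. In case (C) of Lemma \ref{midpoint} the midpoint determines the pair. So we are in case (B), and the three pairs are $e^1\pm e^j$ for three different $j$. They span a space of dimension four, a contradiction.
\end{proof}

\begin{cor}\label{nonsimplicial}
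Let $E$ be any root configuration. If $\tau\preceq\sigma$ is a non-simplicial three-dimensional face, then $X_\tau$ and $\TV(E)$ are not rigid.
\end{cor}

\begin{proof}
By Lemmas \ref{slice} and \ref{dimtwo} and Proposition \ref{dimthree}, the slice of $\tau$ or of one of its faces is a scroll from Corollary \ref{badscrolls}.
\end{proof}

\subsection{Faces of higher dimension}
The next proposition is the main step of the classification.

\begin{prop}\label{higher}
Let $E$ be a pointed root configuration of rank at least four. Suppose that $\TV(E)$ is not rigid and that $X_\tau$ is rigid for every proper face $\tau$. Then $E$ is a conic pattern.
\end{prop}

\begin{proof}
By Lemma \ref{dimtwo} and Corollary \ref{nonsimplicial}, the two-dimensional faces of $\sigma$ are smooth and the three-dimensional faces are simplicial. Lemma \ref{cut} gives a pair $(a,R)$ that separates two rays $b$ and $c$. It also shows that
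\begin{equation}\label{minimal}
\text{no proper face contains $a$ and two rays separated by $(a,R)$.}
\end{equation}

\noindent\emph{Step 1: $R$ is the midpoint of two elements of $E$.}
Distinct facets of $\sigma^\vee$ do not contain each other. So there are positive multiples $x,y$ of elements of $E$ with
\[a(x)=a(y)=1,\qquad b(x)=c(y)=0.\]
By Lemma \ref{height} we have $c(x)\leq2$, and equality implies $x\in E$. The same holds for $b(y)$ and $y$.

For $s\in[0,1]$ put $R_s=R-(1-s)x-sy$. Then $a(R_s)=0$ and $R_s\leq R$ on $\sigma$, so $\Gamma(R_s)\subseteq\Gamma_a(R)$. Suppose that $\Gamma(R_s)$ is never empty. By \eqref{connected} it lies in a single component of $\Gamma_a(R)$. This component is locally constant in $s$, because positivity on a ray is an open condition. But $b\in\Gamma(R_0)$ and $c\in\Gamma(R_1)$, a contradiction.

Hence $R_s\leq0$ on $\sigma$ for some $s$. Evaluation on $b$ and $c$ gives
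\[1\leq b(R)\leq s\,b(y)\leq2s,\qquad1\leq c(R)\leq(1-s)\,c(x)\leq2(1-s).\]
Thus $s=\frac12$ and equality holds throughout. In particular $x,y\in E$. The element $x+y-2R$ of $\sigma^\vee$ vanishes on $a,b,c$, so it is zero by \eqref{minimal}. With $v=y-R\in M$ we have
\[x=R-v,\qquad y=R+v,\qquad a(v)=0,\qquad b(v)=1,\qquad c(v)=-1.\]
Note that $R\geq|v|$ on $\sigma$. Therefore $\Gamma(v)$ and $\Gamma(-v)$ are subgraphs of $\Gamma_a(R)$. By \eqref{connected} they lie in the components of $b$ and $c$, respectively.

\medskip
\noindent\emph{Step 2: Projection along $R$ and $v$.}
Let $\pi$ be the quotient map of $M_\RR$ by $\RR R+\RR v$, and let $F=\sigma^\vee\cap a^\perp$. We claim that $\pi(\sigma^\vee)=\pi(F)$.

A ray of the cone $\sigma\cap v^\perp$ is either a ray of $\sigma$ or lies in a two-dimensional face on which $v$ changes sign. The second case would give an edge between $\Gamma(v)$ and $\Gamma(-v)$, so it does not occur. Let $f$ be a ray of $\sigma$ with $f(v)=0$. Modulo $\RR f$, the cone $\sigma$ is generated by the rays adjacent to $f$. Hence $f$ has neighbours in both $\Gamma(v)$ and $\Gamma(-v)$, and so $f\notin\Gamma_a(R)$. This means that $f=a$ or $f(R)=0$.

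It follows that $z-a(z)R$ is nonnegative on $\sigma\cap v^\perp$ for every $z\in\sigma^\vee$. So it belongs to $(\sigma^\vee+\RR v)\cap a^\perp=F+\RR v$, which proves the claim. The kernel of $\pi$ on $a^\perp$ is $\RR v$, and it meets the pointed cone $F$ only in $0$. Thus $\pi(F)$ is pointed.

Let $\rho$ be an extremal ray of $\pi(F)$. Then $F_\rho=F\cap\pi^{-1}(\rho)$ is a face of $\sigma^\vee$ of dimension one or two. Suppose that $F_\rho=\RR_{\geq0}z$. Then neither $hz+v$ nor $hz-v$ lies in $\sigma^\vee$ for any $h>0$. Hence $v$ takes both signs on the proper face $\sigma\cap z^\perp$. This face contains $a$, contrary to \eqref{minimal}. So $F_\rho$ has dimension two and contains two linearly independent elements of $E$.

\medskip
\noindent\emph{Step 3: The pattern.}
Choose coordinates as in Lemma \ref{midpoint}. In both cases $\pi$ deletes the coordinates $e^0$ and $e^1$. If the vectors of $\rho$ had two nonzero coordinates, all roots in $F_\rho$ would be proportional. So each extremal ray of the pointed cone $\pi(\sigma^\vee)$ lies on a coordinate axis. After changing signs and discarding unused coordinates, $\pi(\sigma^\vee)$ is generated by $e^2,\dots,e^r$ and $M_\RR=\RR^{r+1}$.

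We now know the following. The elements of $E$ are nonnegative in the coordinates $2,\dots,r$, and none is a multiple of $v$. For each $k\geq2$, the set $E\cap a^\perp$ contains two independent vectors from the list
\begin{equation}\label{list}
e^k,\quad2e^k,\quad e^k\pm e^0,\quad e^k\pm e^1.
\end{equation}

In case (B) we have $v=e^0$, $a(e^0)=0$ and $a(e^1)=1$. If $a(e^k)\neq0$ for some $k\geq2$, then $a$ vanishes on at most one vector of \eqref{list}. So $a$ is the coordinate function of $e^1$, and the two vectors are among $e^k,2e^k,e^k\pm e^0$. Since $a\geq0$ on $E$, the elements of $E$ are nonnegative in the coordinate $1$ as well. Finally $v\in M$ has odd coordinate sum, so $E$ contains some $e^k$. Thus $E$ is a conic pattern of type (B).

In case (C) we have $v=e^1-e^0$ and $a(e^0)=a(e^1)=\frac12$. The two vectors from \eqref{list} must be $e^k+\epsilon_ke^0$ and $e^k+\epsilon_ke^1$ for a sign $\epsilon_k$, and $a(e^k)=-\epsilon_k/2$. Since $a$ is integral on $E$, no $\pm e^j$ lies in $E$. Since $a\geq0$ on $E$, any further element is $e^0+e^1$ or is $e^k+e^l$ with $\epsilon_k=-1$. Thus $E$ is a conic pattern of type (C).
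\end{proof}

\subsection{The rigidity criteria}

\begin{thm}\label{rootthm}
Let $E$ be a root configuration. The variety $\TV(E)$ is rigid if and only if no torus orbit has transversal slice $S(1,1)$ or $S(2,d_2,\dots,d_r)$ with $r\geq1$ and $d_k\in\{1,2\}$. The closures of the orbits with these slices are the irreducible components of the support of $T^1$.
\end{thm}

\begin{proof}
The components of the support correspond to the minimal faces $\tau$ with $X_\tau$ not rigid. A face whose slice is in the list is such a face, by Corollary \ref{badscrolls} and because its proper faces are smooth.

Conversely, let $\tau$ be minimal. Then $\dim\tau\geq2$, and $X_\tau$ is the variety of a pointed root configuration. If $\dim\tau\neq3$, this configuration is a conic pattern by Lemma \ref{dimtwo} or Proposition \ref{higher}, and Lemma \ref{conicscroll} applies. If $\dim\tau=3$, the proper faces of $\tau$ are smooth by Lemma \ref{dimtwo}. Any two rays of a simplicial cone are adjacent, so Lemma \ref{cut}(2) shows that $\tau$ is not simplicial. Now Proposition \ref{dimthree} applies.
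\end{proof}

\begin{thm}\label{graphthm}
Let $G$ be a connected graph. Then $\TV(G)$ is rigid if and only if every three-dimensional face of $\sigma_G$ is simplicial and $G$ has no conic contraction.
\end{thm}

\begin{proof}
The first condition is necessary by Corollary \ref{nonsimplicial}. The second is necessary by Lemmas \ref{faces} and \ref{conicscroll} and Corollary \ref{badscrolls}. If $\TV(G)$ is not rigid, take a minimal face $\tau$ with $X_\tau$ not rigid, and let $\lambda$ be its contraction. There are at least two blocks, and $G$ is connected, so every coordinate occurs in $E_\lambda$. By the previous proof, either $\tau$ is three-dimensional and not simplicial, or $E_\lambda$ is a conic pattern after renumbering the blocks and exchanging their sides.
\end{proof}

\begin{rem}
Every conic pattern contains a vector $e^k$ or $2e^k$, and such an edge label requires an odd cycle. For bipartite graphs the second condition in Theorem \ref{graphthm} is therefore automatic, and one obtains the criterion of \cite{Por} together with its converse.
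\end{rem}

\section{Rigidity of edge rings of non-bipartite graphs}

We now turn to the edge rings themselves. We first show that the list of scrolls cannot be shortened, even for simple graphs with normal edge ring. Then we remove the normality assumption for Cohen--Macaulay edge rings.

\subsection{Normal edge rings}

\begin{ex}\label{allscrolls}
The graph $K_{2,2}$ gives $S(1,1)$. For $1\leq p\leq r$, take an edge $uu'$, a triangle $W$ with a marked vertex $w$, and further vertices $1,\dots,r$. Join $1,\dots,r$ to $u$ and $w$, and join $1,\dots,p$ to $u'$. Every odd cycle other than $W$ contains the edge $uu'$ and a neighbour of $w$. So the odd cycle condition holds. The blocks $V_0=\{u\}\sqcup\{u'\}$ and $V_k=V_k^+=\{k\}$ form, together with $W$, a conic contraction of type (B). Its slice is $S(2,\dots,2,1,\dots,1)$ with $p$ entries $2$ and $r-p$ entries $1$.
\end{ex}

\begin{thm}\label{highcodim}
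For every $m\geq3$ there is a connected simple graph on $4m$ vertices whose edge ring is normal, regular in codimension $m-3$, and not rigid.
\end{thm}

\begin{proof}
Take four classes $K,U,U',W$ of $m$ vertices each. Join every vertex of $K$ to every vertex outside $K$, join every vertex of $U$ to every vertex of $U'$, and make $W$ a complete graph. An odd cycle meets $K$ or lies in $W$, so the odd cycle condition holds. The block $U\sqcup U'$ and the single vertices of $K$ form, together with $W$, a conic contraction of type (B). Hence the edge ring is not rigid.

Let $\tau$ be a face of dimension at most $m-3$, with contraction $\lambda$, and let $F$ be the set of edges in $\tau^\perp$. Regard a point $a$ in the relative interior of $\tau$ as a function on the vertices. Then $a(i)+a(j)\geq0$ on all edges, with equality exactly on $F$. Call a vertex \emph{covered} if it lies on an edge of $F$. Each uncovered vertex is a block. By Lemma \ref{faces}, each class has at least three covered vertices.

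At most one vertex of $W$ has $a<0$. If there is one, call it $w_0$ and remove it from the class $W$. Then $a>0$ on $K\cup W$, so the covered vertices of $W$ are joined to $w_0$ in $F$.

We claim that the covered vertices of each class have a common label. Suppose that $F$ has an edge inside $W$. Then $a$ vanishes at its ends, $w_0$ does not exist, and $a\geq0$ on $K\cup W$. So $a$ vanishes at all covered vertices of $W$. They form a complete graph in $F$ and have label $0$. In every other case, each covered vertex has an $F$-neighbour that is adjacent to its whole class. Then the covered vertices minimize $a$ on their class and have a common $F$-neighbour. This proves the claim.

Denote the common labels by $k,u,u',w$. If $w_0$ exists, its label is $-w$. If $i$ is uncovered and $c$ is the common label of its class, then $\lambda(i)-c$ is an edge label. Every edge label is a sum of such vectors and the label of an edge with covered ends. Each uncovered vertex has its own coordinate. Hence $X_\tau$ is the product of an affine space and the variety defined by the labels
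\[k+u,\qquad k+u',\qquad u+u',\qquad2w,\qquad k\pm w.\]
Here the sign is negative if $w_0$ exists and positive otherwise.

Since $F$ spans $\ker\lambda$, the linear relations among $k,u,u',w$ are generated by those of the five expressions that vanish. So the second factor is a slice of the toric variety defined by the same expressions in four independent vectors. Call the corresponding coordinates $x,x',s,z,t$. The slice is taken along the orbit on which a coordinate is nonzero exactly when its label vanishes. On this orbit $(x,x',t)\neq0$ and $(x,s)\neq0$, because $K$ and $U$ have covered vertices.

If $w_0$ exists, the variety is the hypersurface $xx'=szt^2$. At its singular points $x=x'=st=0$, so the orbit consists of smooth points. Otherwise it is the hypersurface $xx'z=st^2$, and also $(z,t)\neq0$ because $W$ has covered vertices. At a singular point $t$ and two of $x,x',z$ vanish, so again the orbit consists of smooth points. Thus $X_\tau$ is smooth.
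\end{proof}

\subsection{Edge rings that need not be normal}
Hibi and Katth\"an \cite{HK} characterized $(R_1)$ for edge rings by the connectedness of the non-bipartite part of each facet. The following local computation shows that any failure of this condition produces a deformation.

\begin{prop}\label{rone}
Let $G$ be connected. If $\Edr(G)$ is rigid, then it satisfies $(R_1)$.
\end{prop}

\begin{proof}
Bipartite graphs have normal edge rings, so let $G$ be non-bipartite. The singular locus is torus invariant. It is therefore enough to show, for the edge set $F$ of each facet of $\sigma_G^\vee$, that inverting the monomials of $F$ gives a regular ring $A_F$.

The contraction of the facet has one block. Let $G[W]$ have $p$ components. Then $\ZZ^V/\ZZ F\cong\ZZ\oplus(\ZZ/2)^p$, where the vertices of the block map to $(\pm1,0)$ and those of the $i$-th component map to the $i$-th generator $(0,g_i)$. For a suitable sign, every edge outside $F$ has class $(2,0)$ or $(1,g_i)$. Each $(1,g_i)$ occurs because $G$ is connected.

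Put $L=\CC[\ZZ F]$. If $p\leq1$, then $A_F$ is a polynomial ring in one variable over $L$. If $p\geq2$, choose edge monomials $y_i$ of class $(1,g_i)$. They generate $A_F$ over $L$, and
\[A_F\cong L[y_1,\dots,y_p]/(y_i^2-c_iy_1^2\mid2\leq i\leq p)\]
for suitable monomials $c_i\in L$. Indeed, the right side is spanned over $L$ by the monomials $y_1^n\prod_{i\in I}y_i$ with $I\subseteq\{2,\dots,p\}$, and these have distinct classes. For this complete intersection, $T^1$ is the cokernel of the Jacobian map to $A_F^{p-1}$. The Jacobian vanishes at $y=0$, so $T^1\neq0$. Rigidity therefore forces $p\leq1$.
\end{proof}

\begin{cor}\label{cm}
For a connected simple graph $G$ the following are equivalent.
\begin{enumerate}
\item $\Edr(G)$ is rigid and Cohen--Macaulay.
\item $\Edr(G)$ is rigid and satisfies $(S_2)$.
\item $G$ satisfies the odd cycle condition and has no conic contraction, and every three-dimensional face of $\sigma_G$ is simplicial.
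\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). Under (2), the ring is normal by Proposition \ref{rone} and Serre's criterion, and Theorem \ref{graphthm} gives (3). Under (3), the ring is normal. It is then rigid by Theorem \ref{graphthm} and Cohen--Macaulay by Hochster's theorem \cite{Hoc}.
\end{proof}

The last example shows, for a graph with loops, that rigidity alone does not imply normality.

\begin{ex}\label{pinched}
Let $n\geq5$. Remove the edge $12$ from $K_n$ and add a loop at every vertex. The edge ring $A$ has the second Veronese ring $B$ as its normalization. The quotient $P=B/A$ is free over $\CC[t_1^2,t_2^2]$ with generator $t_1t_2$, and the other generators of $A$ annihilate it. There is an exact sequence
\[\Der(A,B)\longrightarrow\Der(A,P)\longrightarrow T^1(A,A)\longrightarrow T^1(A,B).\]
The map $A\to B$ is an isomorphism outside codimension $n-2\geq3$, and $B$ is Cohen--Macaulay. Hence $T^i(B/A,B)=0$ for $i\leq2$, and $T^1(A,B)=T^1(B,B)=0$ by \cite{Sch}.

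A derivation $A\to P$ kills $t_it_j$ for $i,j\geq3$, because $t_1^2\cdot t_it_j=t_1t_i\cdot t_1t_j$. So it is determined by its values on $t_1^2$, $t_2^2$, $t_1t_j$ and $t_2t_j$ with $j\geq3$. Modulo $A$, the derivations $t_2\partial_1$, $t_1\partial_2$, $t_2\partial_j$ and $t_1\partial_j$ send the respective generator to a nonzero scalar multiple of $t_1t_2$ and all the others to zero. Thus the first map is surjective, and $A$ is rigid.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Alt95} K. Altmann, \emph{Minkowski sums and homogeneous deformations of toric varieties}, Tohoku Math. J. \textbf{47} (1995), 151--184.

\bibitem{Alt00} K. Altmann, \emph{One parameter families containing three-dimensional toric Gorenstein singularities}, in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. \textbf{281}, 2000, 21--50; arXiv:alg-geom/9609006.

\bibitem{BHL} M. Bigdeli, J. Herzog and D. Lu, \emph{Toric rings, inseparability and rigidity}, arXiv:1508.01290.

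\bibitem{HK} T. Hibi and L. Katth\"an, \emph{Edge rings satisfying Serre's condition $(R_1)$}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2537--2541.

\bibitem{Hoc} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. \textbf{96} (1972), 318--337.

\bibitem{Ilt} N. O. Ilten, \emph{Deformations of smooth toric surfaces}, arXiv:0902.0529.

\bibitem{OH} H. Ohsugi and T. Hibi, \emph{Normal polytopes arising from finite graphs}, J. Algebra \textbf{207} (1998), 409--426.

\bibitem{Por} I. Portakal, \emph{On rigidity of toric varieties arising from bipartite graphs}, arXiv:1905.02445.

\bibitem{Por2} I. Portakal, \emph{Rigid toric matrix Schubert varieties}, arXiv:2001.11949.

\bibitem{Sch} M. Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971), 17--26.

\bibitem{SVV} A. Simis, W. V. Vasconcelos and R. H. Villarreal, \emph{The integral closure of subrings associated to graphs}, J. Algebra \textbf{199} (1998), 281--289.

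\bibitem{Zas} T. Zaslavsky, \emph{Signed graphs}, Discrete Appl. Math. \textbf{4} (1982), 47--74.

\end{thebibliography}

\end{document}
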